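# Separating the cohesive principles over RCA₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschfeldt and Shore showed that COH ⇒ CRT²₂ ⇒ CADS over RCA₀, and left both converses open. We prove that both converses fail, even over WKL₀ together with the free set theorem in all dimensions. The same models show that the free set theorem implies neither BΣ⁰₂ nor COH. They also give a negative answer to a question of Miyata and Yokoyama on thin set theorems. The proofs adapt Sun's diagonalization against finite cohesiveness to models of Σ⁰₁-induction.

## 1. Introduction

We consider the following statements of second-order arithmetic, where "infinite" means unbounded.

- **COH.** For every sequence of sets $(R_i)$ there is an infinite $H$ such that, for each $i$, one of $H\cap R_i$ and $H\setminus R_i$ is finite. The restriction to sequences of finite length is **fin-COH**.
- **CRT²₂.** Every $f:[\mathbb N]^2\to2$ is *stable* on some infinite $H$: for each $x\in H$, the value $f(x,y)$ is constant for all sufficiently large $y\in H$.
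- **CADS.** Every linear order on $\mathbb N$ has an infinite suborder in which each element has finitely many predecessors or finitely many successors.
- **FS.** For every $n$ and every $f:[\mathbb N]^n\to\mathbb N$ there is an infinite *free* set $H$: for all $F\in[H]^n$, we have $f(F)\notin H\setminus F$.
- $\mathrm{RT}^n_{k,q}$. Every $f:[\mathbb N]^n\to k$ takes at most $q$ values on $[H]^n$ for some infinite $H$. We write $\mathrm{RT}^n_{<\infty,q}$ for $\forall k\,\mathrm{RT}^n_{k,q}$.

CADS is often stated with a discrete suborder of type $\omega$, $\omega^*$ or $\omega+\omega^*$. This is equivalent over RCA₀. In a suborder as above, discreteness can fail only if the lower or the upper part is finite, and that part can be deleted.

### Previous results

Cohesiveness is one half of the Cholak–Jockusch–Slaman decomposition of Ramsey's theorem for pairs [3]. Hirschfeldt and Shore [7] showed that

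$$\mathrm{COH}\Rightarrow\mathrm{CRT}^2_2\Rightarrow\mathrm{CADS}$$

over RCA₀, and that the three principles are equivalent over RCA₀ + BΣ⁰₂. They left open whether either implication reverses over RCA₀. The problem is raised again by Lerman, Solomon and Towsner [10, §5].

The known separations are over the weaker theory RCA₀\*, which lacks Σ⁰₁-induction. Over that theory:

- Fiori-Carones, Kołodziejczyk and Kowalik [6] showed that RT²₂, and hence CRT²₂, does not imply COH.
- Sun [15] showed that even fin-COH implies Σ⁰₁-induction.
- Kołodziejczyk and Sun [9] showed that the chain-antichain principle CAC does not imply CRT²₂.

The separating models necessarily fail RCA₀, because RCA₀ proves both RT²₂ ⇒ COH and CAC ⇒ CRT²₂.

The free set theorem implies the thin set and rainbow Ramsey theorems [2, 17]. Its consequence RRT²₂, the rainbow Ramsey theorem for pairs, does not imply BΣ⁰₂ (see [1, 4]). In the other direction, $\mathrm{RT}^2_{3,2}$ implies BΣ⁰₂ [5]. Miyata and Yokoyama [12] proved that $\mathrm{RT}^n_{<\infty,m}$ implies $\mathrm B\Sigma^0_{n+1}$ for all standard $n,m\ge1$. They asked whether, for all $n,q\geq 1$, there is an $m$ such that

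$$\mathrm{RCA}_0\vdash\mathrm{RT}^{n+1}_{q+1,q}\to\mathrm{RT}^n_{<\infty,m}.$$

### New results

**Theorem A.** There are numbers $q_n$, with $q_2=3$, and a model of

$$\mathrm{WKL}_0+\mathrm{FS}+\mathrm{CRT}^2_2+\{\mathrm{RT}^n_{k,q_n}:1\le n,k<\omega\}$$

in which fin-COH and BΣ⁰₂ both fail.

**Theorem B.** There is a model of WKL₀ + FS + CADS in which CRT²₂ fails.

**Corollary.** The following hold over RCA₀.

1. CRT²₂ does not imply COH, and CADS does not imply CRT²₂.
2. FS implies none of BΣ⁰₂, COH and CRT²₂.
3. For $q\ge1$, the principle $\mathrm{RT}^2_{q+1,q}$ implies BΣ⁰₂ if and only if $q\le2$.
4. If $n\ge1$ and $q\ge q_{n+1}$, then $\mathrm{RT}^{n+1}_{q+1,q}$ does not imply $\mathrm{RT}^n_{<\infty,m}$ for any standard $m\geq 1$.

The corollary follows at once from the two theorems and the results of [5, 12] quoted above.

### Method

Sun [15] divides a model into consecutive blocks indexed by a proper cut. A single finite family then contains every coded union of blocks. Any proposed cohesive set splits into an "even" and an "odd" part, and a member of the family separates the two parts.

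Σ⁰₁-induction rules out such a sequence of blocks. We replace the blocks by the fibres of a colouring $c$ with boundedly many colours. Each fibre is bounded, but the fibres are interleaved along a tree so that Σ⁰₁-induction can hold. Sun's diagonalization still works for the family of all coded unions of fibres. A Ramsey theorem for the trees then supplies solutions to the other principles.

The models are cuts, built by the method of Kirby and Paris [8]. The thinning in Lemma 2 is related to the grouping principle of Patey and Yokoyama [13]. Theorem B uses the gap between Ramsey numbers for orders and for random colourings, as [9] does over RCA₀\*.

We use two published theorems.

**Semiregular cuts** ([8]; [14, §IX.3]). Let $I$ be a proper cut of $N\models\mathrm{PA}$. Suppose that $E\cap I$ is bounded in $I$ for every $N$-finite set $E$ with $|E|\in I$. Then $I$ is closed under the primitive recursive functions, and $(I,\operatorname{Cod}(N/I))\models\mathrm{WKL}_0$. Here $\operatorname{Cod}(N/I)=\{E\cap I:E\text{ is }N\text{-finite}\}$.

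Write $\mathbf 2^d$ and $\mathbf 2^{\le d}$ for the sets of binary strings of length $d$ and of length at most $d$. Write $\sqsubseteq$ for "is an initial segment of". Write $s\lhd t$ if $r0\sqsubseteq s$ and $r1\sqsubseteq t$ for some $r$. A map $E:\mathbf 2^{\le a}\to\mathbf 2^{\le D}$ is *splitting* if $E(s)\varepsilon\sqsubseteq E(s\varepsilon)$ whenever $|s|<a$ and $\varepsilon<2$. It is *strong* if, in addition, $|E(s)|$ depends only on $|s|$.

**Milliken's theorem, finite form** [11]. For all $h\le a$ and $k$, the following holds for all sufficiently large $D$. Given a $k$-colouring of the strong maps $\mathbf 2^{\le h}\to\mathbf 2^{\le D}$, there is a strong $E:\mathbf 2^{\le a}\to\mathbf 2^{\le D}$ such that $E\circ g$ has the same colour for all strong $g:\mathbf 2^{\le h}\to\mathbf 2^{\le a}$.

## 2. A Ramsey theorem for labelled trees

Sections 2 and 3 take place in the standard natural numbers $\omega$.

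### Largeness

A *block* is a nonempty finite subset of $\omega$. For blocks, $B<B'$ means $\max B<\min B'$. A *row* is a nonempty finite sequence $B_1<\dots<B_m$ of blocks. A *largeness notion* is a set $\mathcal L$ of rows with these properties:

- **(L1)** A row with a subsequence in $\mathcal L$ is in $\mathcal L$.
- **(L2)** Replacing the blocks of a row in $\mathcal L$ by nonempty subsets gives a row in $\mathcal L$.
- **(L3)** Every infinite sequence $B_1<B_2<\cdots$ of blocks has an initial segment in $\mathcal L$.

The rows with $m\ge\max B_1+2$ form a largeness notion $\mathcal L_0$. Directly from the definition, largeness notions are closed under finite intersections and under the following two operations.

- $2\mathcal L$ consists of the rows that are concatenations of two rows in $\mathcal L$. Note that $2\mathcal L\subseteq\mathcal L$.
- $\Delta_j\mathcal M_j$ consists of the rows that belong to $\mathcal M_j$ for every $j\le\max B_1$.

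**Lemma 1.** Let $\mathcal A$ be a largeness notion and $K$ a nonempty finite set. Let $\mathcal B$ consist of the rows $(B_1,\dots,B_m)$ with the following property. For all $h_1,\dots,h_m:[\omega]^{<\omega}\to K$ there are indices $i_0<i_1<\dots<i_p$ such that $(B_{i_1},\dots,B_{i_p})\in\mathcal A$ and

$$h_{i_r}(G)=h_{i_{r'}}(G)\quad\text{whenever }1\le r<r'\le p\text{ and }G\subseteq[0,\max B_{i_{r-1}}].$$

Then $\mathcal B$ is a largeness notion.

*Proof.* (L1) and (L2) are immediate. For (L3), fix $B_1<B_2<\cdots$.

Any sequence $(h_i)_{i\ge1}$ has a cluster point $h$ in the compact space $K^{[\omega]^{<\omega}}$. Put $i_0=1$. Choose $i_r>i_{r-1}$ so that $h_{i_r}$ agrees with $h$ on the subsets of $[0,\max B_{i_{r-1}}]$. By (L3) for $\mathcal A$, some initial segment $i_0,\dots,i_p$ is as required.

For a fixed tuple of indices, the set of sequences $(h_i)$ for which it works is open. The space of all such sequences is compact, so finitely many tuples suffice. Take $m$ above all their entries. ∎

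### Trees

A *tree of height $0$* is a singleton $\{x\}\subseteq\omega$. A *tree of height $d+1$* is a finite sequence $u_1<\dots<u_m$ of trees of height $d$, called its *children*. This sequence is divided into a nonempty initial part, the *$0$-row*, and a nonempty final part, the *$1$-row*. We use the same letter for a tree and its set of points.

The *nodes* of $T$ are $T$ itself, its children, their children, and so on. Each node is a convex subset of $T$. The *hull* of a node $u$ is the integer interval $[u]=[\min u,\max u]$.

Each node has a *label* $\lambda_T(u)$, whose length is the *depth* of $u$. The root has the empty label. A child in the $\varepsilon$-row of $u$ has label $\lambda_T(u)\varepsilon$. We identify points with nodes of maximal depth. Many nodes may share a label. A node labelled $s$ contains nodes with every label extending $s$, up to the height of the tree.

Let $x\wedge y$ be the smallest node containing the points $x$ and $y$. The *type* of $F=\{x_1<\dots<x_n\}\subseteq T$ is

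$$\operatorname{tp}_T(F)=\bigl(\lambda_T(x_1),\ \lambda_T(x_1\wedge x_2),\ \lambda_T(x_2),\ \dots,\ \lambda_T(x_{n-1}\wedge x_n),\ \lambda_T(x_n)\bigr).$$

The empty set has the empty type. An *$\mathcal L$-tree* is a tree in which both rows of every node other than a point belong to $\mathcal L$.

For all $\mathcal L$, $d$ and $b$, there is an $\mathcal L$-tree of height $d$ whose points form an interval starting at $b$. To see this, use induction on $d$: place trees of height $d-1$ consecutively and apply (L3) twice.

Write $S\le T$ if there is a map $\pi$ from the nodes of $S$ to the nodes of $T$ such that, for all nodes $u,v$ of $S$,

$$u=S\cap\pi(u),\qquad \lambda_S(u)\lhd\lambda_S(v)\ \Rightarrow\ \lambda_T(\pi u)\lhd\lambda_T(\pi v).$$

This relation is reflexive and transitive, and it implies $S\subseteq T$. Each of the following operations produces a tree $S\le T$.

- *Passing to a node* of $T$.
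- *Truncating to height $j$*: keep only the least point of each node of depth $j$.
- *Pruning*: keep a nonempty subsequence of each row of the root, and recursively prune the retained children.

The first two operations take $\mathcal L$-trees to $\mathcal L$-trees. Pruning preserves height, labels and types.

A tree $S$ is *canonical* for a colouring $f$ if $f(F)$ depends only on $\operatorname{tp}_S(F)$, for $F\subseteq S$ in the domain of $f$.

**Lemma 2.** For every largeness notion $\mathcal L$ there is a largeness notion $\mathcal L^+\subseteq\mathcal L$ with the following property. Suppose that $T$ is an $\mathcal L^+$-tree of height $d$, that $f:[T]^{\le n}\to k$, and that $d,n,k\le\min T$. Then some pruning of $T$ is an $\mathcal L$-tree canonical for $f$.

*Proof.* It suffices to find, for each fixed $d,n,k$, a notion $\mathcal L'(d,n,k)$ that works with no assumption on $\min T$. We can then take

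$$\mathcal L^+=\mathcal L\cap\Delta_j\bigcap_{d,n,k\le j}\mathcal L'(d,n,k).$$

We use lexicographic induction on $(d,n)$, for all $k$ and $\mathcal L$ simultaneously. If $d=0$ or $n=0$, take $\mathcal L'=\mathcal L$.

Suppose $d,n>0$. Let $\Theta$ be the finite set of types of nonempty sets of size at most $n$ in trees of height $d$. Let $K$ be the set of partial functions $\Theta\to k$. Choose:

- $\mathcal A$ by the case $(d,n-1)$, for $|K|^2$ colours and target $\mathcal L$;
- $\mathcal B$ by Lemma 1, for $\mathcal A$ and $K$;
- $\mathcal M_j$ by the case $(d-1,n)$, for $(k+1)^{2^j}$ colours and target $\mathcal A$.

Put $\mathcal L'=\mathcal B\cap\Delta_j\mathcal M_j$. Given an $\mathcal L'$-tree $T$ of height $d$ and a colouring $f$, we prune three times.

*Step 1.* Let $u$ be a child of the root, and let $j=\min u$. Then $u$ is an $\mathcal M_j$-tree. Colour $F\in[u]^{\le n}$ by the function

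$$G\mapsto f(G\cup F)\qquad(G\subseteq T\cap[0,j)),$$

using an extra value when $|G\cup F|>n$. Prune $u$ to an $\mathcal A$-tree canonical for this colouring.

For $G\subseteq T\cap[0,j)$ we now have a well-defined $h_u(G)\in K$, given by

$$h_u(G)(\operatorname{tp}_T F)=f(G\cup F).$$

Here $F$ ranges over the nonempty subsets of the pruned child with $|G\cup F|\le n$. For all other finite $G$, let $h_u(G)$ be the empty function.

*Step 2.* By (L2), both rows of the root are still in $\mathcal B$. Apply the defining property of $\mathcal B$ to each row and the functions $h_u$. Retain the children with indices $i_1,\dots,i_p$. This gives an $\mathcal A$-tree $T'$. If $u<v$ are retained children in the same row, then

$$h_u(G)=h_v(G)\quad\text{for all }G\subseteq T'\text{ lying to the left of }u.\tag{1}$$

*Step 3.* Let $u_\varepsilon$ be the last child in the $\varepsilon$-row of $T'$. Colour $G\in[T']^{\le n-1}$ by $(h_{u_0}(G),h_{u_1}(G))$. Prune $T'$ to an $\mathcal L$-tree $S$ canonical for this colouring.

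Now let $X\in[S]^{\le n}$ be nonempty. Let $u$ be the last child of the root that meets $X$, and suppose it lies in the $\varepsilon$-row. Put $F=X\cap u$ and $G=X\setminus F$. By (1),

$$f(X)=h_u(G)(\operatorname{tp}F)=h_{u_\varepsilon}(G)(\operatorname{tp}F).$$

By Step 3, this depends only on $\operatorname{tp}G$, $\operatorname{tp}F$ and $\varepsilon$. These are determined by $\operatorname{tp}X$: cut that sequence at its last empty entry, or take $G=\emptyset$ if there is none. Thus $S$ is canonical for $f$. ∎

We also apply Lemma 2 to colourings of $[T]^n$, by giving all smaller sets colour $0$.

### Contraction

A *pattern* is a map $e:\mathbf 2^{\le d}\to\mathbf 2^{\le D}$ that sends $\mathbf 2^d$ into $\mathbf 2^D$ and satisfies, for $|s|<d$,

$$e(s)0\sqsubseteq e(s0),\qquad e(s)0\sqsubseteq e(s1),\qquad e(s0)\lhd e(s1).$$

Note that both successors extend $e(s)0$. We apply maps on strings to tuples entry by entry.

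**Lemma 3.** Let $U$ be a $2\mathcal L$-tree of height $D$, and let $e:\mathbf 2^{\le d}\to\mathbf 2^{\le D}$ be a pattern. There is an $\mathcal L$-tree $S\le U$ of height $d$ such that $\operatorname{tp}_U(F)=e(\operatorname{tp}_S(F))$ for all $F\subseteq S$.

We call $S$ a *contraction of $U$ along $e$*.

*Proof.* By downward recursion on $|s|$, we define a tree $S_v\subseteq v$ of height $d-|s|$ for every node $v$ labelled $e(s)$.

If $|s|=d$, let $S_v=v$. Otherwise, divide the $0$-row of $v$ into two consecutive rows $Q_0,Q_1\in\mathcal L$. Inside each member of $Q_\varepsilon$, choose one node $v'$ labelled $e(s\varepsilon)$. The trees $S_{v'}$ form the $\varepsilon$-row of $S_v$. This row is in $\mathcal L$ by (L2).

Let $S=S_{v_0}$ for some node $v_0$ labelled $e(\emptyset)$. The map $S_v\mapsto v$ witnesses $S\le U$. Points in different children of $S_v$ lie in different children of $v$, which gives the formula for types. ∎

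## 3. Finding patterns

Fix $d$. For $s\in\mathbf 2^{\le d}$, obtain $\hat s$ by inserting a $0$ before each bit of $s$. Put $s^*=\hat s$ if $|s|<d$, and $s^*=\hat s0$ if $|s|=d$.

Every splitting map $E:\mathbf 2^{\le a}\to\mathbf 2^{\le D}$ with $a\ge2d+1$ *induces* a pattern: let $e(s)=E(s^*)$, padded with zeros to length $D$ when $|s|=d$.

**Lemma 4.** For each $n\ge1$ there is a number $q_n$, with $q_2=3$, such that the following holds for all $k,d$ and all sufficiently large $D$. For every $\varphi:(\mathbf 2^{\le D})^{2n-1}\to k$ there is a pattern $e:\mathbf 2^{\le d}\to\mathbf 2^{\le D}$ such that $\varphi\circ e$ takes at most $q_n$ values on the types of $n$-element sets in trees of height $d$.

Moreover, if $n=2$, its value on a type $(t,s,t')$ depends only on which of $t\lhd t'$, $t=t'$ and $t'\lhd t$ holds.

*Proof.* We use the usual envelope argument (see [16, Ch. 6]). Let $m=2n-1$. Let $h=2$ if $n=2$, and $h=m^2$ otherwise. Put $a=\max(h,2d+1)$.

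Define $\bar\varphi$ by padding the first, third, fifth, … arguments with zeros to length $D$ and then applying $\varphi$. Colour each strong map $g:\mathbf 2^{\le h}\to\mathbf 2^{\le D}$ by the table $\bar\varphi\circ g:(\mathbf 2^{\le h})^m\to k$. The number of possible tables does not depend on $D$.

Milliken's theorem gives a strong $E:\mathbf 2^{\le a}\to\mathbf 2^{\le D}$ and a table $\psi$ such that $\bar\varphi\circ E\circ g=\psi$ for all strong $g:\mathbf 2^{\le h}\to\mathbf 2^{\le a}$. Let $e$ be the induced pattern. Then $\varphi(e(\theta))=\bar\varphi(E(\theta^*))$ for each relevant type $\theta$.

Suppose $n\ne2$. Any $m$ strings in $\mathbf 2^{\le a}$ lie in the range of a strong $g:\mathbf 2^{\le h}\to\mathbf 2^{\le a}$. Indeed, choose $h+1$ levels that include the lengths of the strings and of their pairwise longest common initial segments. Let $g(\emptyset)$ be the common restriction of the strings to the lowest chosen level. Those given strings that extend $g(s)\varepsilon$ have a common restriction to the next chosen level, and we take it as $g(s\varepsilon)$. If there are none, take any extension of $g(s)\varepsilon$ to that level.

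Hence every $\varphi(e(\theta))$ is a value of $\psi$, and $q_n=2^{(h+1)m}$ works.

Suppose $n=2$ and $\theta=(t,s,t')$. Both $t^*$ and $t'^*$ have length $2d+1$ and extend $s^*0$. So there is a strong $g:\mathbf 2^{\le2}\to\mathbf 2^{\le a}$ with

$$\theta^*=\begin{cases}g(00,\emptyset,01)&\text{if }t\lhd t',\\ g(01,\emptyset,00)&\text{if }t'\lhd t,\\ g(00,\emptyset,00)&\text{if }t=t'.\end{cases}$$

In the first two cases, $g(0)$ is the longest common initial segment of $t^*$ and $t'^*$. In the third, $g(0)=\hat t$. Thus $\varphi(e(\theta))$ is the corresponding one of three fixed entries of $\psi$. ∎

For linear orders, the height decreases only by a constant factor.

**Lemma 5.** Let $d\ge1$ and $D\ge36d$. For every linear order on $\mathbf 2^D$ there is a pattern $e:\mathbf 2^{\le d}\to\mathbf 2^{\le D}$ such that, on $e[\mathbf 2^d]$, the order agrees with $\lhd$ or with its reverse.

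*Proof.* By the Erdős–Szekeres theorem, the order agrees with $\lhd$ or its reverse on some $A\subseteq\mathbf 2^D$ with $|A|\ge2^{D/2}$.

Call $X\subseteq\mathbf 2^D$ *$a$-rich* if some splitting map on $\mathbf 2^{\le a}$ sends $\mathbf 2^a$ into $X$. We have the Sauer–Shelah type bound

$$X\text{ is not }a\text{-rich}\ \Longrightarrow\ |X|\le\sum_{i<a}\binom Di.$$

This is clear if $a=0$ or $D=0$. Otherwise, neither of the sets $X_\varepsilon=\{s:\varepsilon s\in X\}$ is $a$-rich, and at least one is not $(a-1)$-rich. The bound follows by induction on $D$ and Pascal's identity.

For $a=2d+1\le D/12$ we have

$$\sum_{i<a}\binom Di\le4^a(5/4)^D<2^{D/6}\,2^{D/3}\le|A|.$$

So $A$ is $a$-rich. Take the pattern induced by a splitting map witnessing this. ∎

## 4. Building the cut

Starting from $\mathcal L_0$, define $\mathcal L_{r+1}=(2\mathcal L_r)^+$. These notions decrease with $r$. Let $N$ be a countable proper elementary extension of

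$$\bigl(\omega,+,\cdot,<,\{(r,Q):Q\in\mathcal L_r\}\bigr).$$

Lemmas 2 and 3 for these notions, Lemmas 4 and 5, and the existence of trees on intervals are first-order statements about this structure. So they hold in $N$. From now on, trees, strings and finite objects are understood in the sense of $N$.

Fix a nonstandard $\ell$ and put $b=2^\ell$. Let $T_0$ be an $\mathcal L_\ell$-tree of height $\ell$ whose points form an interval $[b,z]$. Define $c:[0,z]\to b$ as follows. For $x\ge b$, let $c(x)$ be $\lambda_{T_0}(x)$ read as a binary numeral. For $x<b$, let $c(x)=0$.

The nodes of $T_0$ are intervals. So if $\pi$ witnesses $T\le T_0$, then $[u]\subseteq\pi(u)$ for every node $u$ of $T$. It follows that, for nodes $u,v$ of $T$,

$$\lambda_T(u)\lhd\lambda_T(v),\quad x\in[u],\quad y\in[v]\quad\Longrightarrow\quad c(x)<c(y).\tag{2}$$

The construction has two versions. Call $d\le\ell$ *admissible*

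- in version A, if $d$ is nonstandard;
- in version B, if $d\ge\ell/C$ for some standard $C\ge1$.

In both versions, if $d$ is admissible and $C\ge1$ is standard, then every number between $\lfloor d/C\rfloor-1$ and $\ell$ is admissible.

A *condition* is a tree $T\le T_0$ of admissible height that is an $\mathcal L_r$-tree for some nonstandard $r$. Its height is at most $\min T$. Lemmas 2 and 3 therefore give:

> **(∗)** Let $T$ be a condition, let $n,k\le\min T$, and let $f:[T]^n\to k$. Then $T$ has a pruning $U$ that is a condition and is canonical for $f$. Moreover, $U$ can be contracted to a condition along any pattern $\mathbf 2^{\le d}\to\mathbf 2^{\le\operatorname{height}(U)}$ with $d$ admissible.

We build conditions $T_0\ge T_1\ge\cdots$, indexed by $\omega$, and put

$$I=\{x\in N:\exists i\in\omega\ \ x\le\min T_i\},\qquad\mathfrak M=(I,\operatorname{Cod}(N/I)).$$

Each step performs one *task* on the current condition $T$. There are countably many tasks, and each is scheduled infinitely often. If the hypothesis of a task fails, $T$ is left unchanged.

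The four families of tasks below are used in both versions. Sections 5 and 6 add further tasks, which do not affect the arguments in this section.

### 4.1. Semiregularity

**Task, for each finite set $E$.** If $|E|\le\min T$, pass to a child in the $1$-row whose hull misses $E$.

Such a child exists because the row is in $\mathcal L_0$: it has more than $\min T$ members, and their hulls are disjoint.

Passing to this child increases $\min T$, so $I$ has no greatest element. For $j\ge i$ we have $\min T_j\in T_i$ and $\min T_j<\max T_j\le\max T_i$. Hence

$$T_i\cap I\text{ is unbounded in }I,\qquad\max T_i\notin I.\tag{3}$$

In particular, any set that misses some hull $[T_i]$ has bounded intersection with $I$. If $|E|\in I$, then the hypothesis of the task for $E$ eventually holds, so $E\cap I$ is bounded. Therefore $\mathfrak M\models\mathrm{WKL}_0$, and $2^b\in I$.

Every colouring in $\mathfrak M$ is the restriction of an $N$-finite colouring of the tuples from $[0,z]$. To obtain one, give each tuple the least legal value assigned to it by a code of the colouring, or $0$ if there is none.

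Similarly, every linear order on $I$ in $\mathfrak M$ is the restriction of an $N$-finite linear order on $[0,z]$. By overspill, its code linearly orders $[0,a]$ for some $a\le z$ above $I$, and this order can be extended to $[0,z]$.

### 4.2. Localization

**Lemma 6.** Suppose that $T_i\le U$ for some $i$, that $x\in I$, and that $\rho\in\mathbf 2^{\operatorname{height}(U)}$. Then $U$ has a node $w$ such that:

1. $x<\min w$;
2. $w$ contains all sufficiently large elements of $U\cap I$;
3. $\lambda_U(w)\lhd\rho$ or $\rho\lhd\lambda_U(w)$.

The following tasks ensure this.

**Task, for each triple $(U,x,\rho)$ with $\rho\in\mathbf 2^{\operatorname{height}(U)}$.** Suppose that $T\le U$, witnessed by $\pi$, and that $x\le\min T$. Consider the last child in each of the two rows of $T$. Their images under $\pi$ have incomparable labels. Pass to one of these two children, $u$, for which $\lambda_U(\pi u)\not\sqsubseteq\rho$.

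*Proof of Lemma 6.* The hypothesis of this task eventually holds. At such a step, let $w=\pi(u)$. Item 3 holds by the choice of $u$.

Rows have at least two members, so $u$ omits $\min T$. Hence so does $w$. Since $w$ is convex in $U$, we get $x\le\min T<\min w$.

Finally, $\min w\in I$ and $\max w\notin I$ by (3). Convexity gives item 2. ∎

Taking $U=T_0$ shows that every fibre of $c:I\to b$ is bounded. So the infinite pigeonhole principle fails, and **BΣ⁰₂ fails in $\mathfrak M$**.

### 4.3. Sun's diagonalization

For each $N$-finite $P\subseteq b$, put

$$R_P=\{y\in I:c(y)\in P\}.$$

These sets form a sequence in $\mathfrak M$ of length $2^b\in I$.

Call a set $Z$ *dense along* $S$ if $Z$ meets $[p,p'']$ whenever $p<p'<p''$ are points of $S$. This holds if the points of $S$ lie in pairwise disjoint intervals, one point in each, and all these intervals meet $Z$. By (3), if $Z$ is dense along some $T_i$, then $Z\cap I$ is unbounded in $I$.

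**Task, for each finite $H\subseteq[0,z]$.** Let $T$ have height $d$, and put $j=\lfloor d/2\rfloor$. If the hull of some node of depth $j$ misses $H$, pass to that node. Otherwise, truncate $T$ to height $j-1$.

In the first case, $H\cap I$ is bounded. In the second case, put

$$P=\bigl\{c(y):y\in[u]\text{ for some node }u\text{ of }T\text{ of depth }j\text{ whose label ends in }0\bigr\}.$$

By (2), no colour in $P$ occurs in the hull of a node of depth $j$ whose label ends in $1$. Every node of depth $j-1$ has children of both kinds, and $H$ meets all their hulls. Hence both

$$\{y\in H:c(y)\in P\}\quad\text{and}\quad\{y\in H:c(y)\notin P\}$$

are dense along the truncation.

Thus every infinite set in $\mathfrak M$ is split into two infinite parts by some $R_P$. So **fin-COH fails in $\mathfrak M$**.

### 4.4. Free sets

**Task, for each $n\in N$ and each $N$-finite function $f$ on $[T_0]^n$.** Suppose that $2^{n+1}\le\min T$. Colour $X=\{x_0<\dots<x_n\}\subseteq T$ by

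$$\{i\le n:f(X\setminus\{x_i\})=x_i\}.$$

Take a canonical pruning $U$ by (∗), say of height $d$. Pass to its truncation $S$ to height $d-1$.

We claim that $S$ is free for $f$. Suppose instead that $F\in[S]^n$ and $x=f(F)\in S\setminus F$. Let $v$ be the parent of $x$ in $U$. Then $x=\min v$ and $v\cap F=\emptyset$.

Let $x'$ be the second point in the $0$-row of $v$. The sets $F\cup\{x\}$ and $F\cup\{x'\}$ have the same type in $U$, with $x$ and $x'$ in the same position. Canonicity gives $f(F)=x'$, a contradiction.

For every $n\in I$, standard or not, the hypothesis of the task eventually holds. By (3), the resulting free set $S\cap I$ is infinite. So **$\mathfrak M\models\mathrm{FS}$**.

## 5. Proof of Theorem A

Use version A, with one additional family of tasks.

**Task, for all standard $n,k\ge1$ and each $f:[T_0]^n\to k$ in $N$.** By (∗), take a canonical pruning $U$ of $T$, say of height $D$. Write $f=\varphi\circ\operatorname{tp}_U$ on $[U]^n$.

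Since $D$ is nonstandard, the conclusion of Lemma 4 holds for this $\varphi$ and every standard $d$. By overspill, it holds for some nonstandard $d\le D$. Pass to a contraction $S$ of $U$ along the resulting pattern.

By Lemma 3, $f$ takes at most $q_n$ values on $[S]^n$. By (3), $S\cap I$ is infinite. Thus $\mathfrak M\models\mathrm{RT}^n_{k,q_n}$.

Now let $n=k=2$. For $x<y$ in $S$, the value $f(x,y)$ depends only on how $\lambda_S(x)$ and $\lambda_S(y)$ compare under $\lhd$.

Fix $x\in S\cap I$. Apply Lemma 6 to $S$, $x$ and $\rho=\lambda_S(x)$, obtaining a node $w$. All points of $w$ exceed $x$, and their labels all lie strictly on the same side of $\lambda_S(x)$. So $f(x,\cdot)$ is constant on $w$, which contains a tail of $S\cap I$.

Hence $f$ is stable on $S\cap I$, and $\mathfrak M\models\mathrm{CRT}^2_2$. Together with Section 4, this proves Theorem A. ∎

## 6. Proof of Theorem B

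Use version B, with two additional families of tasks.

### 6.1. CADS holds

**Task, for each linear order $\prec$ on $[0,z]$ in $N$.** Colour each pair $x<y$ according to whether $x\prec y$. By (∗), take a canonical pruning $U$ of $T$, say of height $D$.

For a node $w$ of $U$ and a string $\rho\in\mathbf 2^D$ extending $\lambda_U(w)$, define a point $p(w,\rho)$ labelled $\rho$ as follows. Start at $w$, and repeatedly move to the first child in the row prescribed by $\rho$.

Order $\mathbf 2^D$ by setting $\rho\prec'\rho'$ if $p(U,\rho)\prec p(U,\rho')$. Apply Lemma 5 with $d=\lfloor D/36\rfloor$, which is admissible. Pass to a contraction $S$ of $U$ along the resulting pattern $e$.

We show that $S\cap I$ solves the instance $\prec$ of CADS. Put $A=e[\mathbf 2^d]$. Every point of $S$ has its $U$-label in $A$. On $A$, the order $\prec'$ is $\lhd$ or its reverse.

Suppose that $\rho\lhd\rho'$ both extend $\lambda_U(w)$. Then $p(w,\rho)<p(w,\rho')$. This pair has type $(\rho,s,\rho')$, where $s$ is the longest common initial segment of $\rho$ and $\rho'$. The type does not depend on $w$. So canonicity gives, for all $\rho,\rho'$ extending $\lambda_U(w)$,

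$$p(w,\rho)\prec p(w,\rho')\iff\rho\prec'\rho'.\tag{4}$$

Fix $x\in S\cap I$. By Lemma 6, some node $w$ of $U$ lies to the right of $x$ and contains a tail of $U\cap I$. For $y\in w$, the type of $\{x,y\}$ in $U$ depends only on $\lambda_U(y)$. Therefore

$$x\prec y\iff x\prec p(w,\lambda_U(y)).\tag{5}$$

Let $\rho$ run in $\lhd$-order through the members of $A$ that extend $\lambda_U(w)$. By (4), the truth value of $x\prec p(w,\rho)$ changes at most once. This sequence of truth values is $N$-finite. So there is $\rho_0\in\mathbf 2^D$ such that the value is constant for $\rho\lhd\rho_0$ and constant for $\rho_0\lhd\rho$.

Apply Lemma 6 again, now with $\rho_0$. The $U$-labels of all sufficiently large $y\in S\cap I$ lie strictly on one fixed side of $\rho_0$. By (5), the truth value of $x\prec y$ is eventually constant on $S\cap I$.

Thus $x$ has finitely many predecessors or finitely many successors in $S\cap I$. Hence $\mathfrak M\models\mathrm{CADS}$.

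### 6.2. CRT²₂ fails

Put $m=2\ell+1$. In $N$, fix $\Gamma:b\times b\to2$ that is not constant on any $X\times Y$ with $|X|=|Y|=m$. Such a function exists, because the proportion of functions that fail this requirement is at most

$$2\,b^{2m}\,2^{-m^2}=2^{1-m}<1.$$

For $x<y$ in $I$, define

$$f(x,y)=\Gamma(c(x),c(y)).$$

This colouring belongs to $\mathfrak M$. The following tasks ensure that it is stable on no infinite set of $\mathfrak M$.

**Task, for each finite $H\subseteq[0,z]$.** Let $T$ have height $d$, and put $j=\lfloor d/4\rfloor$. If the hull of some node of depth $2j$ misses $H$, pass to that node. Then $H\cap I$ is bounded.

Otherwise, choose $y_u\in H\cap[u]$ for every node $u$ of depth $2j$. Colour every point of $u$ by $c(y_u)$. There are at most $b\le\min T$ colours, so (∗) gives a canonical pruning $U$. Say that a node of $T$ *survives* if it meets $U$.

Every surviving node labelled $s\in\mathbf 2^{2j}$ contains a point of $U$ labelled $s0\cdots0$. So there is a function $\gamma:\mathbf 2^{2j}\to b$ such that

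$$c(y_u)=\gamma(\lambda_T(u))\quad\text{for every surviving }u\text{ of depth }2j.$$

By (2), $\gamma$ is injective.

We have $j\ge\ell/C$ for some standard $C$, and $\ell$ is nonstandard. Hence $2^j>4m$. This is where version B is needed.

For $t\in\mathbf 2^j$, the set $Y_t=\{\gamma(s):t\sqsubseteq s\}$ has $2^j\ge m$ elements. By the choice of $\Gamma$, fewer than $2m$ values $a<b$ make $\Gamma(a,\cdot)$ constant on $Y_t$. Since $2m\cdot2^j<2^{2j-1}$, there is $s_0\in\mathbf 2^{2j}$ beginning with $0$ such that

$$\Gamma(\gamma(s_0),\cdot)\text{ takes both values on }Y_t\text{ for every }t\in\mathbf 2^j.\tag{6}$$

Choose a surviving node $u_0$ labelled $s_0$, and let $x=y_{u_0}$. Truncate $U$ to height $j$, and pass to a child $S$ in the $1$-row of the truncation. Its height $j-1$ is admissible. This completes the task.

In this second case, $x$ belongs to $H$ and lies in the hull of a child in the $0$-row of $T$. So $x<\min S$, and hence $x\in H\cap I$.

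Distinct points of $S$ lie in distinct surviving nodes $v$ of $T$ of depth $j$. Each such $v$ has surviving descendants of depth $2j$ with every label extending $\lambda_T(v)$. By (6), its hull meets both of the sets

$$Z_\varepsilon=\{y\in H:\Gamma(c(x),c(y))=\varepsilon\}\qquad(\varepsilon=0,1).$$

So $Z_0$ and $Z_1$ are both dense along $S$. Thus $f(x,\cdot)$ takes both values unboundedly often on $H\cap I$.

Every set in $\mathfrak M$ has the form $H\cap I$ for some such $H$. We have shown that either it is bounded or $f$ is not stable on it. Hence CRT²₂ fails in $\mathfrak M$. Together with Sections 4 and 6.1, this proves Theorem B. ∎

## References

1. D. Belanger, C. T. Chong, W. Wang, T. L. Wong and Y. Yang, *Where pigeonhole principles meet König lemmas*, Trans. Amer. Math. Soc. 374 (2021).
2. P. Cholak, M. Giusto, J. Hirst and C. Jockusch, *Free sets and reverse mathematics*, in Reverse Mathematics 2001, Lecture Notes in Logic 21, 104–119.
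3. P. Cholak, C. Jockusch and T. Slaman, *On the strength of Ramsey's theorem for pairs*, J. Symbolic Logic 66 (2001), 1–55.
4. C. Conidis and T. Slaman, *Random reals, the rainbow Ramsey theorem, and arithmetic conservation*, J. Symbolic Logic 78 (2013).
5. F. Dorais, D. Dzhafarov, J. Hirst, J. Mileti and P. Shafer, *On uniform relationships between combinatorial problems*, Trans. Amer. Math. Soc. 368 (2016), 1321–1359.
6. M. Fiori-Carones, L. A. Kołodziejczyk and K. W. Kowalik, *Weaker cousins of Ramsey's theorem over a weak base theory*, arXiv:2105.11190.
7. D. Hirschfeldt and R. Shore, *Combinatorial principles weaker than Ramsey's theorem for pairs*, J. Symbolic Logic 72 (2007), 171–206.
8. L. Kirby and J. Paris, *Initial segments of models of Peano's axioms*, in Set Theory and Hierarchy Theory V, Lecture Notes in Math. 619, 1977.
9. L. A. Kołodziejczyk and M. Sun, *The cohesive and stable Ramsey theorems and proof size over a weak base theory*, arXiv:2604.01808.
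10. M. Lerman, R. Solomon and H. Towsner, *Separating principles below Ramsey's theorem for pairs*, J. Math. Log. 13 (2013), 1350007; arXiv:1302.0828.
11. K. Milliken, *A Ramsey theorem for trees*, J. Combin. Theory Ser. A 26 (1979), 215–237.
12. Y. Miyata and K. Yokoyama, *Thin set theorem for arbitrarily many colors implies bounding*, arXiv:2608.25339.
13. L. Patey and K. Yokoyama, *The proof-theoretic strength of Ramsey's theorem for pairs and two colors*, Adv. Math. 330 (2018).
14. S. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.
15. M. Sun, *The finite cohesiveness principle*, arXiv preprint, March 2025.
16. S. Todorcevic, *Introduction to Ramsey Spaces*, Annals of Mathematics Studies 174, 2010.
17. W. Wang, *Some logically weak Ramseyan theorems*, Adv. Math. 261 (2014), 1–25.
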